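\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amssymb,bm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eZ}{\bm{\epsilon}_Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Quadratic Gauss paths: short intervals, exceptional paths, and cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dell and Mili\'cevi\'c showed that quadratic Gauss paths to moduli in $[Q,2Q]$ converge in law and cluster around an atlas of deterministic shapes. We prove convergence in law in intervals of length $Q^{o(1)}$, find the exact exponential rate for the proportion of paths that stray from their shape, and determine which shapes have rational cusps of the largest possible order.
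\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Gauss paths}
The partial sums of a complete exponential sum trace out a polygon in the plane. Kowalski and Sawin \cite{KS} treated such polygons as random curves, and Hussain \cite{Hu} and Hussain--Lamzouri \cite{HL} did the same for character sums. This paper concerns the paths of quadratic Gauss sums, studied by Dell and Mili\'cevi\'c \cite{DM}.

Write $\cd$ for the set of positive square-free $c\equiv1\bmod4$, and put $\cd_Q=\cd\cap[Q,2Q]$ and $\chi_c(m)=(\frac mc)$. The \emph{Gauss path} $G(\cdot;c)\in C^0([0,1],\mathbb C)$ interpolates linearly between the values
\[ G\Big(\frac j{c-1};c\Big)=\frac1{\sqrt c}\sum_{m\le j}\chi_c(m)e(m/c)\qquad(0\le j\le c-1). \]
We set $G(\cdot;1)=0$. Let $X_p$ be independent symmetric random variables with values in $\{0,\pm1\}$, where $X_2\ne0$ and $\PP(X_p=0)=1/(p+1)$ for odd $p$. A \emph{pattern} $\eZ=(\epsilon_p)_{p\le Z}$ is a possible value of $(X_p)_{p\le Z}$, and the pattern of $c$ is $\eZ(c)=(\chi_c(p))_{p\le Z}$. For an even completely multiplicative function $f$, consider the series
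\[ t+\sum_{n\ne-1,0}f(n)\frac{e((n+1)t)-1}{2\pi i(n+1)}. \]
It is denoted by $G^*$ if $f(p)=X_p$ for all $p$. If $f(p)=\epsilon_p$ for $p\le Z$, it is denoted by $G^*_{\eZ}$ when $f(p)=X_p$ for $p>Z$, and by $G^\sharp_{\eZ}$ when $f(p)=0$ for $p>Z$. The deterministic curves $G^\sharp_{\eZ}$ form the \emph{atlas of shapes}.

Let $G_Q$ be the path of a uniformly random $c\in\cd_Q$, and let $G_{Q,\eZ}$ be the same path conditioned on $\eZ(c)=\eZ$. According to \cite[Theorems 1.1 and 1.2]{DM}, the random series converge almost surely to continuous functions, and the following hold.
\begin{itemize}
\item[(a)] $G_Q\to G^*$ and $G_{Q,\eZ}\to G^*_{\eZ}$ in law as $Q\to\infty$.
\item[(b)] $\limsup_{Q\to\infty}\PP(\|G_{Q,\eZ}-G^\sharp_{\eZ}\|_\infty\ge\delta)\to0$ as $Z\to\infty$. The proof gives the bound $O(\exp(-\delta^2Z^{1/8}))$.
\item[(c)] If at least two $\epsilon_p$ equal $-1$, then $G^\sharp_{\eZ}$ has a dense set of rational cusps.
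\end{itemize}
We strengthen all three statements.

Some of our ranges widen if one grants the following statement.
\begin{itemize}
\item[(ZF)] There is an $\eta_0\in(0,\frac12]$ such that no Dirichlet $L$-function vanishes in $\Re s>1-\eta_0$.
\end{itemize}
With $\eta_0=10^{-6}$, this follows from the theorem on Hecke $L$-functions over $\mathbb Q(\mu_{12})$ in the recent preprint \cite[\S1]{OA}. Because that work is so new, we mark each conclusion that depends on it.

\subsection{Limiting distribution in short intervals}
Let $c^\flat$ be the square-free integer for which $c/c^\flat$ is a square. If $c\equiv1\bmod4$, then $c^\flat\in\cd$.

\begin{thm}\label{thm1}
There is an absolute constant $A$ with the following property. Let $Q\to\infty$, and let $H=H(Q)\le Q$ satisfy
\begin{equation}\label{range}
H\ge\exp\big(A\sqrt{\log Q\log\log Q}\big)\qquad\text{or, granting \textup{(ZF)}, just}\qquad H\ge(\log Q)^A.
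\end{equation}
\begin{enumerate}
\item If $c$ is uniform among the integers $c\equiv1\bmod4$ in $[Q,Q+H]$, then $G(\cdot;c^\flat)\to G^*$ in law.
\item Suppose that $[Q,Q+H]$ contains $(1+o(1))H/\zeta(2)$ square-free integers. If $c$ is uniform in $\cd\cap[Q,Q+H]$, then $G(\cdot;c)\to G^*$ in law. After conditioning on $\eZ(c)=\eZ$ for a fixed pattern, the limit is $G^*_{\eZ}$.
\end{enumerate}
\end{thm}

By \cite[Theorem 1.1]{Pa}, the supposition in (2) holds whenever $Q^{1/5}\le H\le Q$. The case $H=Q$ is (a).

\subsection{Exceptional paths and the atlas of shapes}
With $\gamma$ denoting Euler's constant, put
\[ \kappa=\frac{e^\gamma}{\pi\sqrt3},\qquad \Lambda(\lambda)=\int_1^\infty\log\cosh\frac\lambda u\,du,\qquad I(\delta)=\sup_{\lambda\ge0}\Big(\frac{\lambda\delta}\kappa-\Lambda(\lambda)\Big). \]
Since $\Lambda'(\lambda)=\int_0^\lambda v^{-1}\tanh v\,dv\to\infty$, the convex function $I$ is finite and continuous. Since $\Lambda(\lambda)\le\lambda^2/2$, we have $I(\delta)\ge\delta^2/(2\kappa^2)$.

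\begin{thm}\label{thm2}
Fix $\delta>0$ and let $Z\to\infty$. Each of the following quantities equals
\begin{equation}\label{rate}
\exp\Big(-\big(I(\delta)+o(1)\big)\frac Z{\log Z}\Big).
\end{equation}
\begin{enumerate}
\item $\max_{\eZ}\PP(\|G^*_{\eZ}-G^\sharp_{\eZ}\|_\infty\ge\delta)$, and also $\max_{\eZ}\limsup_{Q\to\infty}\PP(\|G_{Q,\eZ}-G^\sharp_{\eZ}\|_\infty\ge\delta)$.
\item The proportion of $c\in\cd_Q$ with $\|G(\cdot;c)-G^\sharp_{\eZ(c)}\|_\infty\ge\delta$, provided that $Z=O(\log Q)$ or, granting \textup{(ZF)}, that $Z=o(\log Q\log\log Q)$.
\end{enumerate}
\end{thm}

The last range is essentially the whole range. Once $Z$ exceeds a large multiple of $\log Q\log\log Q$, the quantity \eqref{rate} is smaller than $1/|\cd_Q|$.

We turn to (c). Let $Z\ge2$, $\cP=\{p\le Z:\epsilon_p\ne0\}$ and $r=|\cP|$, and note that $2\in\cP$. For $t_0\in(0,1)$ write
\[ \Delta(h)=\frac{G^\sharp_{\eZ}(t_0+h)-G^\sharp_{\eZ}(t_0)}{e(t_0)h},\qquad\ell=\log\frac1{|h|}. \]
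As $h\to0$, this quotient is real up to $o(1)$. As in \cite[Theorem 1.2]{DM}, we call $t_0$ a \emph{cusp} if $\Delta(h)$ tends to $+\infty$ from one side and to $-\infty$ from the other. We will see that $\Delta(h)\ll\ell^{r-1}$ at every cusp, and we call a cusp \emph{sharp} if $|\Delta(h)|\asymp\ell^{r-1}$. The cusps in (c) are sharp.

\begin{thm}\label{thm3}
For any pattern $\eZ$, the following are equivalent:
\begin{enumerate}
\item $r\ge2$, and $\epsilon_p=-1$ for at least one $p$;
\item $G^\sharp_{\eZ}$ has sharp cusps at a dense set of rational points;
\item $G^\sharp_{\eZ}$ has a sharp cusp at some rational point.
\end{enumerate}
If $r=1$, there are no cusps at all. If no $\epsilon_p$ equals $-1$, there is no cusp at any fraction with square-free denominator.
\end{thm}

The proof uses \cite{OA} only for $(1)\Rightarrow(2)$, and only when $r\in\{2,3\}$ and exactly one $\epsilon_p$ is $-1$. The density of cusps for patterns with a single $-1$ was left open in \cite[Remark 1]{DM}. The negative statements extend the observation of \cite[Remark 2]{DM} that the apparent cusps of the shape $(1,1,1)$ at the points $a/71$ are illusory.

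Two questions remain open. We do not determine the smallest admissible $H$ in Theorem~\ref{thm1}. Also, when $r\ge2$ and no $\epsilon_p$ is $-1$, we do not exclude irrational cusps, or non-sharp cusps at the remaining fractions.

\subsection{Relation to earlier work}
Approximating P\'olya's Fourier expansion by its smooth part is a method of Granville--Soundararajan \cite{GS07} and Bober--Goldmakher--Granville--Koukoulopoulos \cite{BGGK}, developed for quadratic characters by Lamzouri \cite{La}. The constant $\kappa$ and the role of $t=\frac13$ come from the theory of large even character sums in \cite{GS07,BGGK}. Integrals of $\log\cosh$ govern the tails of $L(1,\chi_d)$ in \cite{GS03}, and a reduction to one large prime, like our Lemma~\ref{linear}, appears in \cite{LCS}.

The tightness proof in \cite{DM} relies on Heath-Brown's quadratic large sieve, which loses too much in a short interval of moduli. Our substitute is Proposition~\ref{large}. It combines Linnik's use of the large sieve with a tensor power trick, which removes the cost of taking a supremum over the phase. The index arguments in Lemma~\ref{index} are those of \cite{GM,HB,OA}. Proposition~\ref{local} extends a two-term expansion from \cite[\S6.2]{DM} to all rational points, with a weaker error term and an elementary proof.

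\subsection{Organization of the paper}
Section~\ref{s2} lists the tools that we quote. Section~\ref{s3} bounds the contribution of large primes to a Gauss path. Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3} are proved in sections~\ref{s4}, \ref{s5} and \ref{s6}.

\subsection{Notation}
We put $e(z)=e^{2\pi iz}$. The largest prime factor of $n$ is $P^+(n)$, and $\omega(n)$ counts its distinct prime factors. The Gauss sum of a possibly imprimitive character is $\tau(\chi)$. Throughout, $N$ is a power of $2$, and $f$ is completely multiplicative with values in $\{0,\pm1\}$.

\section{Preliminaries}\label{s2}

\subsection{Probability}
Let $Y_n$ be completely multiplicative, with the $Y_p$ independent uniform signs. Bonami's inequality \cite{Bo} states that, for real $a_d$ supported on square-free $d$ and integers $k\ge1$,
\begin{equation}\label{bonami}
\E\Big(\sum_da_dY_d\Big)^{2k}\le\Big(\sum_d(2k)^{\omega(d)}a_d^2\Big)^k.
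\end{equation}
For sums over primes this is Khintchine's inequality, which also holds with $X_p$ in place of $Y_p$.

We use the following case of the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}. If real random variables $V_\nu$ satisfy $\nu^{-1}\log\E e^{\lambda\nu V_\nu}\to\Lambda(\lambda)$ for every real $\lambda$ as $\nu\to\infty$, then for every $\delta>0$
\begin{equation}\label{GE}
\PP(\kappa V_\nu>\delta)\ge e^{-(I(\delta)+o(1))\nu}.
\end{equation}

\subsection{Character sums}
The large sieve \cite[Theorem 7.13]{IK} gives
\begin{equation}\label{LS}
\sum_{D\in\cd,\,D\le W}\Big|\sum_{n\le x}b_n\chi_D(n)\Big|^2\le(W^2+x)\sum_{n\le x}|b_n|^2.
\end{equation}

\begin{prop}[Graham--Ringrose \cite{GR}; see {\cite[\S12.5]{IK}}]\label{GRprop}
For every $C$ there is an $\eta>0$ with the following property. Let $n_0\le L^C$ be odd and square-free with $P^+(n_0)\le L^\eta$. Then the sum of a non-principal character modulo $8n_0$ over an interval of length $L$ is $O_C(L^{1-\eta})$.
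\end{prop}

To pass to this form from primitive characters of square-free conductor, split into classes modulo $8$ and use M\"obius inversion, at a cost of $2^{\omega(n_0)}=L^{o(1)}$.

We need two standard consequences of (ZF). By the explicit formula, for non-principal $\chi$ modulo $q$ and intervals $J\subseteq(N,2N]$,
\begin{equation}\label{ZF1}
\sum_{p\in J}\chi(p)\ll N^{1-\eta_0}\log^2(qN).
\end{equation}
By Littlewood's argument (the Borel--Carath\'eodory and three circles theorems), there is an $\eta_1\in(0,\frac14)$ such that, for all $\chi$ modulo $q$,
\begin{equation}\label{ZF2}
\log|L(s,\chi)|\le O\big((\log(q(|s|+2)))^{1-\eta_1}\big)\qquad(\Re s\ge1-\eta_1,\ |s-1|\ge\eta_1).
\end{equation}

\begin{lem}\label{moments}
Extend $X_n$ completely multiplicatively, and let $c$ be uniform in $\cd_Q$. In each of the following cases there is an $\eta>0$ such that $\E\chi_c(n)=\E X_n+O(Q^{-\eta})$ uniformly:
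\begin{enumerate}
\item $n\le Q^{1/4}$;
\item $n\le Q^C$ and $P^+(n)\le(\log Q)^2$, with $C$ fixed;
\item \textup{(ZF)} holds and $\log n\le\log Q\log\log Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n_0$ be the product of the odd primes dividing $n$. The Jacobi symbols $\xi_\pm(c)=(\frac{\pm n}c)$, for odd $c$, define characters modulo $8n_0$, and
\[ \sum_{c\in\cd_Q}\chi_c(n)=\frac12\sum_\pm\sum_{Q\le c\le2Q}\mu^2(c)\xi_\pm(c). \]
Only $\xi_+$ can be principal, and it is so exactly when $n$ is a square. It suffices to show that the inner sum is $Q\zeta(2)^{-1}\prod_{p\mid2n}p/(p+1)$ for a principal character and $0$ otherwise, with error $O(Q^{1-\eta})$.

In cases (1) and (2), write $\mu^2(c)=\sum_{d^2\mid c}\mu(d)$. The terms $d>Q^{1/8}$ contribute $O(Q^{7/8})$. The others involve character sums of length at least $Q^{3/4}$. We evaluate a principal sum with error $O(2^{\omega(n)})=Q^{o(1)}$. We bound a non-principal sum by $8n$ in case (1), and by Proposition~\ref{GRprop} in case (2).

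In case (3), apply Perron's formula at height $Q$ to $L(s,\xi_\pm)/L(2s,\xi_\pm^2)$, and move the contour to $\Re s=1-\eta_1$. By \eqref{ZF2}, this quotient is at most $Q^{o(1)}$ on the new contour. The main term is the residue at $s=1$.
\end{proof}

\subsection{Primes with small index}
In this subsection, fix $K\in\{2,4\}$ and integers $u,v$ with
\begin{equation}\label{prog}
16\mid v,\qquad(u,v)=1,\qquad K\mid u-1,\qquad\big((u-1)/K,v\big)=1.
\end{equation}

\begin{prop}[{\cite[Lemma 1]{HB}}]\label{HBprop}
For some $a>\frac14$, there are $\gg x/\log^2x$ primes $q\le x$ with $q\equiv u\bmod v$ such that all odd prime factors of $q-1$ are $\gg q^a$.
\end{prop}

\begin{prop}[{\cite[\S2]{OA}}]\label{OAprop}
Let $x$ be large and $L=\log x$.
\begin{enumerate}
\item There are $\gg x/L^2$ primes $q\in(x,2x)$ with $q\equiv u\bmod v$ and $q-1=Kmq'$, where $q'>x^{0.9}$ is prime and all prime factors of $m$ lie in $(\exp(L^{0.1}),\exp(L^{0.3}))$.
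\item Fix an integer $g>1$. For all sufficiently large primes $l\le\exp(L^{0.3})$, the number of primes in $(x,2x]$ that split completely in $\mathbb Q(\mu_l,g^{1/l})$ is $\ll_gx/(l^2L)+x^{1-10^{-6}}$.
\end{enumerate}
\end{prop}

\begin{lem}\label{index}
Let $\cP$ be a set of $r\ge2$ primes. There are infinitely many primes $q\equiv u\bmod v$ such that any $r-1$ elements of $\cP$ generate a subgroup of $(\mathbb Z/q\mathbb Z)^\times$ of index dividing $K$.
\end{lem}

\begin{proof}
Suppose that $s$ given primes generate a group of order at most $T$ modulo $q$. By the pigeonhole principle, $q$ divides the numerator of one of $O(T)$ nonzero numbers $\prod p_i^{m_i}-1$ with $|m_i|\le T^{1/s}$. Hence there are $O(T^{1+1/s})$ such $q$.

We must exclude odd prime factors from the indices. If $r\ge4$, take the primes of Proposition~\ref{HBprop}. An odd prime factor forces three elements of $\cP$ to generate a group of order $\ll x^{1-a}$. This happens for $O(x^{4(1-a)/3})=o(x/\log^2x)$ primes.

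If $r\le3$, take the primes of Proposition~\ref{OAprop}(1), and consider the index of each $g\in\cP$. If $q'$ divides it, then $g$ has order at most $2x^{0.1}$, which happens for $O(x^{0.2})$ primes. If a prime $l\mid m$ divides it, then $q$ splits completely in $\mathbb Q(\mu_l,g^{1/l})$. Summing Proposition~\ref{OAprop}(2) over $l$ shows that this happens for $o(x/L^2)$ primes.
\end{proof}

\section{Twisted sums over primes}\label{s3}

\subsection{Reduction to primes}
Define
\[ F_{f,y}(t)=\sum_{P^+(n)\le y}f(n)\frac{\sin2\pi nt}{\pi n},\qquad\cT\phi(t)=e(t)\phi(t)-2\pi i\int_0^te(u)\phi(u)\,du, \]
where $n$ runs over positive integers. The operator $\cT$ is bounded in the supremum norm. If $\phi$ has bounded variation and $\phi(0)=0$, then $\cT\phi(t)=\int_0^te(u)\,d\phi(u)$. Pairing $n$ with $-n$ therefore gives $G^\sharp_{\eZ}=\cT F_{f,Z}$ whenever $f(p)=\epsilon_p$ for $p\le Z$. Put
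\[ M_N(f)=\max_{J,t}\Big|\sum_{p\in J}f(p)e(pt)\Big|,\qquad\cR_f(y,x)=\sum_{y\le N<x}\frac{\log N}NM_N(f), \]
where $J$ runs over the subintervals of $(N,2N]$ and $t$ over $\mathbb R$. Rounding $t$ to a multiple of $N^{-2}$ changes the sum by $O(1)$. So, up to $O(1)$, the maximum may be taken over a fixed set of at most $N^4$ pairs $(J,t)$.

\begin{lem}\label{reduce}
Let $y\ge32$ be a power of $2$. For $1<d\in\cd$,
\[ \|G(\cdot;d)-\cT F_{\chi_d,y}\|_\infty\ll\cR_{\chi_d}(y,d)+d^{-1/\log y}\log y. \]
If $f$ is the random function defining $G^*$ or $G^*_{\eZ}$, that path is almost surely within $O(\cR_f(y,\infty))$ of $\cT F_{f,y}$.
\end{lem}

\begin{proof}
Write $n=mp$ with $p=P^+(n)\in(N,2N]$. For fixed $m$ and $N$, the conditions on $p$ define an interval. Partial summation gives
\[ \Big|\sum_{n\le x,\ P^+(n)>y}\frac{f(n)e(nt)}n\Big|\le\sum_{y\le N<x}\frac{M_N(f)}N\sum_{P^+(m)\le2N}\frac1m\ll\cR_f(y,x). \]
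By Rankin's trick, the sum of $1/n$ over $n>x$ with $P^+(n)\le y$ is $\ll x^{-1/\log y}\log y$. Letting $x\to\infty$ proves the second claim.

For the first, let $S(t)=d^{-1/2}\sum_{m\le dt}\chi_d(m)$, so that $G(t;d)=\cT S(t)+O(d^{-1/2})$. P\'olya's expansion \cite[(9.19)]{MV} reads
\[ S(t)=\sum_{n\le d}\chi_d(n)\frac{\sin2\pi nt}{\pi n}+O\Big(\frac{\log d}{\sqrt d}\Big), \]
and we take $x=d$ above.
\end{proof}

\subsection{Primes of moderate size}

\begin{prop}\label{small}
Let $y$ be large, $\log y\le U\le y/(\log y)^{20}$, and $y\le x\le\infty$. Let $f$ be random. Suppose that $|\E f(m)|\le e^{-2U}x^{-11}$ for every non-square
\[ m\le x^{63}\exp(8U\log y/\log\log y) \]
with no prime factor $\le y$. Then $\cR_f(y,x)\ll1/\log y$ outside an event of probability at most $e^{-U}$.
\end{prop}

\begin{proof}
Let $y\le N<x$. Put $\lambda=\log(N/U)$ and $k=\lceil2(U+5\log N)/\lambda\rceil$. Then
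\[ 20\log\log N\le\lambda\le\log N,\qquad8k\le U\log N,\qquad e^UN^5\le e^{\lambda k/2}\le e^UN^6. \]
A product of $2k$ primes from $(N,2N]$ has logarithm at most
\[ 3k\log N\le3\log N+6(U+5\log N)(\log N)/\lambda. \]
If $N\ge y^2$, this is at most $63\log N+12U$. Otherwise it is at most $3\log N+7U\log y/\log\log y$. So the hypothesis applies to all such products that are not squares.

At most $(2kN)^k$ tuples of $2k$ primes have a square product. For fixed $(J,t)$, Markov's inequality for the $2k$th moment therefore gives
\begin{align*}
\PP\Big(\Big|\sum_{p\in J}f(p)e(pt)\Big|>\frac N{2\log^3N}\Big)&\le\Big(\frac{8k\log^6N}N\Big)^k+\frac{(4\log^6N)^k}{e^{2U}x^{11}}\\
&\le e^{-\lambda k/2}+\frac{e^{\lambda k/2}}{e^{2U}x^{11}}\le\frac2{e^UN^5}.
\end{align*}
Sum over the $N^4$ pairs $(J,t)$ and over $N$. Outside an event of probability at most $e^{-U}$, we obtain $M_N(f)\le N/\log^3N$ for all $y\le N<x$, and the claim follows.
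\end{proof}

\subsection{Large primes}
Averaging over $H$ moduli gives no direct access to primes much larger than $H$. Instead, we show that a few bad moduli would produce too many bad products.

For $K\ge1$, let $\mathcal K$ be the set of $d=c^\flat$, with $c\equiv1\bmod4$ in $[Q,Q+H]$, that satisfy $d\le H^K$ or $P^+(d)>H$.

\begin{prop}\label{large}
For every $\varepsilon\in(0,1)$ there is an $A=A(\varepsilon)$ with the following property. If $K$ is fixed, $Q$ is large, and $H\le Q$ satisfies \eqref{range}, then $\cR_{\chi_d}(H^\varepsilon,d)\ll1/\log Q$ for all but at most $H^{1/4}$ of the $d\in\mathcal K$.
\end{prop}

\begin{proof}
In both cases of \eqref{range} we have $H\ge(\log Q)^A$. Fix $N\in[H^\varepsilon,2Q]$, and let
\[ \mathcal B=\{d\in\mathcal K:d>N,\ M_N(\chi_d)>N(\log Q)^{-3}\},\qquad R=|\mathcal B|. \]
There are $O(\log Q)$ values of $N$, so it suffices to prove $R\le H^{1/5}$. Suppose otherwise. Put $C=100+1/\varepsilon$ and
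\[ k=\Big\lceil\frac{100\log N}{\log H}\Big\rceil\le\frac{C\log N}{\log H}\le\log Q,\qquad\theta=\frac{6C\log\log Q}{\log H}\le\frac{6C}A. \]
Then $(\log Q)^{-6k}\ge N^{-\theta}$. We take $A$ so large that $\theta\le\frac14$ and $2k\log Q\le N^{1/2}$.

\emph{Step 1: products rarely coincide.} For $D\in\cd$, let $\rho(D)$ count the tuples in $\mathcal B^{2k}$ with $(d_1\cdots d_{2k})^\flat=D$. Then
\[ \rho(D)=\E\Big[Y_D\Big(\sum_{d\in\mathcal B}Y_d\Big)^{2k}\Big]\le\E\Big(\sum_{d\in\mathcal B}Y_d\Big)^{2k}. \]
A prime exceeding $H$ divides at most one integer in $[Q,Q+H]$. Hence the $Y_d$ with $P^+(d)>H$ are independent uniform signs, and their sum has $L^{2k}$-norm at most $(2kR)^{1/2}$. Any other $d\in\mathcal B$ satisfies $N<d\le H^K$. If there are such $d$, then $k\le CK$, and their sum has norm at most $R^{1/2}H^{o(1)}$ by \eqref{bonami}. Therefore
\begin{equation}\label{rho}
\rho(D)\le(RH^{1/10})^k.
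\end{equation}

\emph{Step 2: many products are bad.} For $d\in\mathcal B$, let $(J_d,t_d)$ attain $M_N(\chi_d)$. With suitable $w_d$ of modulus $1$,
\[ \frac{RN}{\log^3Q}\le\sum_{N<p\le2N}\Big|\sum_{d\in\mathcal B}w_d\chi_d(p)e(pt_d)\mathbf 1_{J_d}(p)\Big|. \]
Apply H\"older's inequality with exponent $2k$ and expand. Each tuple gives a sum over the primes of an interval, with a linear phase. Its coefficients $\prod_i\chi_{d_i}(p)$ agree with $\chi_D(p)$ except at no more than $2k\log Q$ primes. Thus
\[ R^{2k}N^{1-\theta}\le\sum_D\rho(D)\big(M_N(\chi_D)+N^{1/2}\big). \]
Let $\mathcal L$ be the set of $D\in\cd$ with $D\le(2Q)^{2k}$ and $M_N(\chi_D)\ge N^{1-\theta}/4$. Since $\sum_D\rho(D)=R^{2k}$ and $M_N\le N$, we obtain $\sum_{D\in\mathcal L}\rho(D)\ge\frac12R^{2k}N^{-\theta}$. By \eqref{rho},
\begin{equation}\label{many}
|\mathcal L|\ge\tfrac12N^{-\theta}H^{k/10}\ge N^9.
\end{equation}

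\emph{Step 3: few products are bad.} Fix $(J,t)$. Let $V$ count the $D\in\cd$ with $D\le(2Q)^{2k}$ and $|\sum_{p\in J}\chi_D(p)e(pt)|\ge N^{1-\theta}/5$. We show that $V\le N$. This gives $|\mathcal L|\le N^5$, contradicting \eqref{many}.

In the first case of \eqref{range}, put $j=\lceil5k\log Q/\log N\rceil\le6C\log Q/\log H$. Apply \eqref{LS} to the $j$th power of the sum over $p$, whose coefficients satisfy $\sum|b_n|^2\le j!N^j$. Since $(2Q)^{4k}\le N^j$, this gives $V\le2(50j)^jN^{2\theta j}$. Hence
\[ \log V\ll_\varepsilon\frac{\log Q\log\log Q}{\log^2H}\log N\le\frac{\log N}{A^2}, \]
which suffices for large $A$.

In the second case, $\chi_D\chi_{D'}$ is non-principal for $D\ne D'$. The Cauchy--Schwarz inequality and \eqref{ZF1} give, with suitable $w_D$ of modulus $1$ on the $V$ moduli,
\[ V^2N^{2-2\theta}\ll N\sum_{p\in J}\Big|\sum_Dw_D\chi_D(p)\Big|^2\ll VN^2+V^2N^{2-\eta_0}(\log Q)^4. \]
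For large $A$ we have $N^{2\theta}(\log Q)^4\le N^{\eta_0/2}$. The last term can then be absorbed, and $V\ll N^{2\theta}\le N^{1/2}$.
\end{proof}

\section{Convergence in law}\label{s4}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $A=A(\frac1{100})$ and $x=H^{1/100}$, and fix a large power of two $y$. Let $c$ be as in part (1). We claim that, for an absolute constant $C$,
\begin{equation}\label{approx}
\limsup_{Q\to\infty}\PP\Big(\|G(\cdot;c^\flat)-\cT F_{\chi_{c^\flat},y}\|_\infty>\frac C{\log y}\Big)\ll\frac1y.
\end{equation}

The mean of $\sum_{p\le H,\,p\mid c}\log p$ is $O(\log H)$, so $c^\flat\notin\mathcal K$ with probability $O(1/K)$. Each value of $c^\flat$ comes from at most $1+\sqrt H$ values of $c$. At a cost of $O(H^{-1/4})$ in probability, we may thus discard the exceptions in Proposition~\ref{large} and the $c$ with $c^\flat\le H^{1/4}$.

For odd non-square $m$, periodicity gives $\E(\frac cm)\ll m/H$. So Proposition~\ref{small} applies to $f=(\frac c\cdot)$ with $U=\log y$. Moreover, $f(p)=\chi_{c^\flat}(p)$ for all $y<p\le2x$ unless $p^2\mid c$ for one such $p$, which has probability $O(1/y+x/H)$. Lemma~\ref{reduce} now yields \eqref{approx}, on letting $K\to\infty$.

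For odd $p$, write $c=p^ac'$ with $p\nmid c'$. Then $\chi_{c^\flat}(p)$ is $0$ for odd $a$ and $(\frac{c'}p)$ for even $a$. The integers with odd $a$ have density $1/(p+1)$. Also $\chi_{c^\flat}(2)$ is $1$ or $-1$ according as $c\equiv1$ or $5\bmod8$. By the Chinese remainder theorem, $(\chi_{c^\flat}(p))_{p\le y}\to(X_p)_{p\le y}$ in law, and so $\cT F_{\chi_{c^\flat},y}\to\cT F_{X,y}$ in law.

By Lemma~\ref{reduce} and Proposition~\ref{small} with $x=\infty$, we have $\cT F_{X,y}\to G^*$ in probability as $y\to\infty$. Together with \eqref{approx}, the standard approximation theorem \cite[Theorem 3.2]{Bi} proves (1).

For (2), fix $w$. The interval contains $(\zeta(2)^{-1}+O(1/w)+o(1))H$ integers not divisible by $p^2$ for any $p\le w$. By hypothesis, all but $(O(1/w)+o(1))H$ of them are square-free. Count residue classes and let $w\to\infty$. This shows that each pattern $\bm\epsilon_y$ is taken by
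\[ \big(\PP((X_p)_{p\le y}=\bm\epsilon_y)+o(1)\big)\frac H{3\zeta(2)} \]
elements of $\cd\cap[Q,Q+H]$. In particular, the ensembles in (2) arise from that in (1) by conditioning on events whose probability is bounded below. So \eqref{approx} persists, with an implied constant depending on $\eZ$, and we conclude as before.
\end{proof}

\section{Exceptional paths}\label{s5}

Throughout this section $Z\to\infty$ and $\nu=Z/\log Z$.

\subsection{The largest shape}

\begin{lem}\label{extremal}
Uniformly over $f$ with $f(2)=\pm1$, we have $\|F_{f,Z}\|_\infty\le(\kappa+o(1))\log Z$.
\end{lem}

\begin{proof}
Let $w(x)=|\sin2\pi x+\frac12f(2)\sin4\pi x|$. Let $\mu_{Z,t}$ be the probability measure on $\mathbb R/\mathbb Z$ that gives the point $mt$ weight proportional to $1/m$, for odd $m$ with $P^+(m)\le Z$. Grouping the powers of $2$ in pairs and using Mertens' theorem,
\[ |F_{f,Z}(t)|\le(1+o(1))\frac{e^\gamma\log Z}{2\pi}\int W\,d\mu_{Z,t},\qquad W(x)=\sum_{j\ge0}4^{-j}w(4^jx). \]
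We must show that $\limsup\int W\,d\mu_{Z,t}\le2/\sqrt3$ along any sequence of $(Z,t,f)$ with $Z\to\infty$.

Let $\|\alpha\|$ be the distance from $\alpha$ to $\mathbb Z$. By \cite[Lemma 3.4(a)]{BGGK}, uniformly in $\alpha$,
\[ \sum_{P^+(n)\le Z}\frac{e(n\alpha)}n=S_Z(\alpha)+O(1),\qquad S_Z(\alpha)=\sum_{n\le1/\|\alpha\|,\ P^+(n)\le Z}\frac1n. \]
Pass to a subsequence along which $f(2)$ is constant, $t\to t_*$, and $S_Z(t-t_*)/(e^\gamma\log Z)\to\rho\in[0,1]$. Detect odd $n$ by $(1-e(n/2))/2$. For $k\ne0$, the $k$th Fourier coefficient of $\mu_{Z,t}$ then tends to $\rho$ if $kt_*\in\mathbb Z$, to $-\rho$ if $kt_*\in\frac12+\mathbb Z$, and to $0$ otherwise. Hence $\mu_{Z,t}$ tends weakly to a convex combination of Lebesgue measure and the limiting distribution of the odd multiples of $t_*$.

It remains to bound the mean of $W$ over the odd multiples of a point of $\mathbb R/\mathbb Z$; irrational points give Lebesgue measure. Let $w_b$ be the mean of $w$ over the odd multiples of a point of order $b\le\infty$. Directly, $w_1=w_2=0$, $w_4=1$, and $w_3,w_6\le\frac23\cdot\frac{3\sqrt3}4=\frac{\sqrt3}2$. For other $b$, the function
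\[ w(x)^2=\tfrac58-\tfrac12\cos4\pi x-\tfrac18\cos8\pi x+\tfrac12f(2)(\cos2\pi x-\cos6\pi x) \]
has mean $\frac34$ if $b=8$ and $\frac58$ otherwise. So $w_b\le\sqrt3/2$ for $b\ne4$.

If $4^jt_*$ has order $4$, all later terms of $W$ have mean zero, and $4^{-j}\le\frac{\sqrt3}2\sum_{i\ge j}4^{-i}$. In all cases, therefore, the mean of $W$ is at most $\frac43\cdot\frac{\sqrt3}2=2/\sqrt3$.
\end{proof}

\subsection{Linearization}
We treat two settings together. In the \emph{model}, $G$ is $G^*$ or $G^*_{\eZ}$, and $f$ is the corresponding random function. In the \emph{arithmetic setting}, $G=G(\cdot;c)$ and $f=\chi_c$, with $c$ uniform in $\cd_Q$ and $Z$ as in Theorem~\ref{thm2}(2). In the latter setting $\nu=o(\log Q)$.

In both, put $G^\sharp=\cT F_{f,Z}$, choose a power of two $y\asymp Z(\log Z)^{20}$, and let
\[ L(t)=\sum_{Z<p\le y}\frac{f(p)}pF_{f,Z}(pt). \]
Let $\Gamma\subset[0,1]$ consist of $\lceil\exp(\log^2Z)\rceil=e^{o(\nu)}$ equally spaced points.

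\begin{lem}\label{linear}
Fix $B>0$. In either setting, outside an event of probability $O(e^{-B\nu})$ and uniformly in $\eZ$,
\[ \|G-G^\sharp\|_\infty=\|L\|_\infty+o(1)=\max_{t\in\Gamma}|L(t)|+o(1). \]
\end{lem}

\begin{proof}
First we show that $\|G-\cT F_{f,y}\|_\infty=o(1)$ outside such an event. In the model, use Lemma~\ref{reduce} and Proposition~\ref{small} with $U=B\nu$ and $x=\infty$.

In the arithmetic setting, take $U=B\nu$ and $x=Q^\varepsilon$, with $\varepsilon$ a small constant. The hypothesis of Proposition~\ref{small} concerns $m\le Q^{63\varepsilon}e^{o(Z)}$, so it follows from Lemma~\ref{moments}(1) or (3). Proposition~\ref{large}, with $H=Q$ and $K=2$, handles the larger primes outside an event of probability $O(Q^{-3/4})$. Lemma~\ref{reduce} again applies.

The remaining estimates are deterministic. The function $\phi=F_{f,y}-F_{f,Z}$ involves only frequencies $n>Z$. Integrating termwise gives $\cT\phi(t)=e(t)\phi(t)+O(1/Z)$. Further,
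\[ \phi(t)=\sum_m\frac{f(m)}mF_{f,Z}(mt), \]
where $m>1$ has all its prime factors in $(Z,y]$. Since $\sum_{Z<p\le y}1/p\ll\log\log Z/\log Z$, composite $m$ contribute $O((\log\log Z)^2/\log Z)$. This proves the first equality.

The second follows from the bound
\[ |F_{f,Z}(t+h)-F_{f,Z}(t)|\ll\sum_{P^+(n)\le Z}\min(|h|,1/n)\ll|h|^{1/\log Z}\log Z, \]
applied with $|h|\ll y\exp(-\log^2Z)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

\begin{proof}[Proof of part \textup{(1)}]
For fixed real $\lambda$, the prime number theorem and the bound $\log\cosh v\le v^2/2$ give
\begin{equation}\label{cosh}
\sum_{Z<p\le y}\log\cosh\frac{\lambda Z}p=(\Lambda(\lambda)+o(1))\nu.
\end{equation}
Fix a pattern, and let $M=(\kappa+o(1))\log Z$ be the bound in Lemma~\ref{extremal}. Since $\E e^{aX_p}\le\cosh a$, we have $\E\exp(\pm\lambda ZL(t)/M)\le e^{(\Lambda(\lambda)+o(1))\nu}$. Markov's inequality with the optimal $\lambda$ gives
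\[ \PP(|L(t)|\ge\delta-o(1))\le e^{-(I(\delta)+o(1))\nu}, \]
uniformly in $t$ and $\eZ$. Sum over $t\in\Gamma$ and apply Lemma~\ref{linear} with $B>I(\delta)$. This proves the upper bound for $G^*_{\eZ}$.

For the lower bound, let $\psi=(\frac\cdot3)$, and take any pattern with $\epsilon_p=\psi(p)$ for $3\ne p\le\nu$. Since $\sin(2\pi n/3)=\frac{\sqrt3}2\psi(n)$ and $\sum_{\nu<p\le Z}1/p=o(1)$,
\[ F_{f,Z}(m/3)=\psi(m)\frac{\sqrt3}{2\pi}\prod_{p\le Z}\Big(1-\frac{\epsilon_p\psi(p)}p\Big)^{-1}=\psi(m)(\kappa+o(1))\log Z, \]
where the $o(1)$ does not depend on $m$. Thus $L(1/3)=(\kappa+o(1))V_\nu$, where $V_\nu=\log Z\sum_{Z<p\le y}X_p\psi(p)/p$.

For bounded $a$ we have $\log\E e^{aX_p}=(1+O(1/p))\log\cosh a$. So \eqref{cosh} shows that \eqref{GE} applies to $V_\nu$. With Lemma~\ref{linear} and the continuity of $I$, this proves the lower bound.

By Theorem~\ref{thm1} and the portmanteau theorem, the $\limsup$ in (1) lies between the probabilities that $\|G^*_{\eZ}-G^\sharp_{\eZ}\|_\infty>\delta$ and that it is $\ge\delta$. By the continuity of $I$, its maximum also equals \eqref{rate}.
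\end{proof}

The patterns used for the lower bound have total probability at least $3^{-\pi(\nu)}=e^{-o(\nu)}$. Averaging over patterns therefore gives
\begin{equation}\label{avg}
\PP(\|G^*-\cT F_{X,Z}\|_\infty\ge\delta)=e^{-(I(\delta)+o(1))\nu}.
\end{equation}

\begin{proof}[Proof of part \textup{(2)}]
We compare the arithmetic setting with \eqref{avg}. Fix $B\ge2$ and a large integer $j_0\ge20B$. Split $L=\sum_jL_j$ according to $2^jZ<p\le2^{j+1}Z$, where $0\le j\ll\log\log Z$.

For the moment, replace $F_{f,Z}$ in $L_j$ by the function attached to an arbitrary fixed pattern. Then $L_j(t)=\sum a_pf(p)$ has deterministic coefficients. They satisfy $\sum|a_p|\le C$ and $\sum a_p^2\le C2^{-j}/\nu$, with $C$ absolute.

For $j\ge j_0$ let $k=\lceil10B\nu/j\rceil$, so that $k\le\nu$ and $10B\nu\le jk\le11B\nu$. The $2k$th moment of $L_j(t)$ involves only $y$-smooth integers of size $e^{O(Z)}$. By Lemma~\ref{moments}(2) or (3) and Khintchine's inequality, in both settings
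\begin{align*}
\PP(|L_j(t)|>2^{-j/4})&\le2^{jk/2}\big((2C2^{-j})^k+O(Q^{-\eta}C^{2k})\big)\\
&\ll2^{-jk/4}+2^{jk}Q^{-\eta}\ll2^{-5B\nu/2}.
\end{align*}
Sum this over $j\ge j_0$, over $t\in\Gamma$, and over the at most $3^{\pi(Z)}$ patterns. With Lemma~\ref{linear}, we find that outside an event of probability $O(e^{-B\nu})$,
\[ \|G-G^\sharp\|_\infty=\max_{t\in\Gamma}\Big|\sum_{j<j_0}L_j(t)\Big|+O(2^{-j_0/4}). \]

The maximum on the right depends only on $(f(p))_{p\le Z'}$, where $Z'=2^{j_0}Z$. The indicator of a given value of $f(p)$ is $1-f(p^2)$ or $(f(p^2)\pm f(p))/2$. By Lemma~\ref{moments}(2) or (3), the two laws of this vector therefore differ in total variation by
\[ O(6^{\pi(Z')}Q^{-\eta})=O(e^{-B\nu}), \]
where $\eta$ may depend on $j_0$.

Up to $O(e^{-B\nu})$, the proportion in (2) thus lies between the probabilities \eqref{avg} at $\delta\pm O(2^{-j_0/4})$. Take $B>I(\delta)$ and then $j_0$ arbitrarily large.
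\end{proof}

\section{Cusps in the atlas}\label{s6}

Fix a pattern. Let $\mathcal N$ be the semigroup generated by $\cP$, including $1$, and extend $\epsilon_n$ multiplicatively to it. Put $F(t)=\sum_{n\in\mathcal N}\epsilon_n\sin(2\pi nt)/(\pi n)$. Since $G^\sharp_{\eZ}=\cT F$ and $F$ is continuous,
\begin{equation}\label{DF}
\Delta(h)=\frac{F(t_0+h)-F(t_0)}h+o(1).
\end{equation}
Choosing all but one of the exponents of $n$ shows that
\begin{equation}\label{shell}
\#\{n\in\mathcal N:u\le\log n\le u+1\}\ll(1+|u|)^{r-1}.
\end{equation}
Consequently, at every point $t_0$,
\[ |\Delta(h)-\Delta(-h)|\ll1+\sum_{n\in\mathcal N}\min\Big(n|h|,\frac1{n|h|}\Big)\ll\ell^{r-1}. \]
So $\Delta(h)\ll\ell^{r-1}$ at a cusp, and there are no cusps if $r=1$. From now on $r\ge2$.

\subsection{Local behavior at rational points}
For $t_0=a/b$ in lowest terms, let $z_n=\epsilon_ne(nt_0)$ and $\Phi(s;t_0)=\sum_{n\in\mathcal N}z_nn^{-s}$.

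\begin{prop}\label{local}
There are $\alpha,\beta\in\mathbb C$ such that $\Phi(s;t_0)=\alpha s^{-r}+\beta s^{1-r}+O(|s|^{2-r})$ as $s\to0$. For an absolute real constant $\gamma_0$, as $h\to0$,
\[ \Delta(h)=2\Re\alpha\,\frac{\ell^r}{r!}+\big(2\Re\beta+2\gamma_0\Re\alpha-\pi\operatorname{sgn}(h)\Im\alpha+o(1)\big)\frac{\ell^{r-1}}{(r-1)!}. \]
In particular, every rational cusp has $\Re\alpha=0$, and $t_0$ is a sharp cusp if and only if
\begin{equation}\label{crit}
\Re\alpha=0\qquad\text{and}\qquad2|\Re\beta|<\pi|\Im\alpha|.
\end{equation}
\end{prop}

\begin{proof}
Let $T=2b\varphi(b)$. Then $z_{np^T}=z_n$ whenever $p\in\cP$ and $p^T\mid n$. Hence
\[ \Phi(s;t_0)=\sum_mP_mm^{-s}\prod_{p\in\cP}(1-e^{-\omega_ps})^{-1},\qquad\omega_p=T\log p, \]
with only finitely many $P_m$ nonzero. Writing $\sigma=\frac12\sum\omega_p$, we read off
\[ \alpha=\frac{\sum_mP_m}{\prod\omega_p},\qquad\beta=\frac{\sum_mP_m(\sigma-\log m)}{\prod\omega_p}. \]

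We use the classical lattice point count
\[ \#\Big\{(m_p)\in\mathbb Z_{\ge0}^{\cP}:\sum m_p\omega_p\le u\Big\}=\frac{(u+\sigma)^r}{r!\prod\omega_p}+o(u^{r-1}). \]
For $r=2$ the left side is $\sum_{0\le m\le u/\omega'}(\lfloor(u-m\omega')/\omega\rfloor+1)$. The fractional parts have mean $\frac12+o(1)$ by Weyl's theorem, as $\omega'/\omega$ is irrational. Larger $r$ follow by induction, summing over the last coordinate by the midpoint rule. It follows that
\begin{equation}\label{count}
S(u):=\sum_{n\in\mathcal N,\ n\le e^u}z_n=\alpha\frac{u^r}{r!}+\beta\frac{u^{r-1}}{(r-1)!}+o(u^{r-1}).
\end{equation}

Let $E(x)=(e(x)-1)/(2\pi ix)$ and $g(v)=E(e^v)-\mathbf 1_{v\le0}$, so that $g(v)\ll e^{-|v|}$. For $h>0$, \eqref{DF} gives
\[ \Delta(h)+o(1)=2\Re\sum_{n\in\mathcal N}z_nE(nh)=2\Re\Big(S(\ell)+\sum_{n\in\mathcal N}z_ng(\log n-\ell)\Big). \]
By \eqref{count}, for fixed $v,v'$,
\[ S(\ell+v')-S(\ell+v)=\big(\alpha(v'-v)+o(1)\big)\frac{\ell^{r-1}}{(r-1)!}. \]
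Approximate $g$ uniformly by step functions on a long compact interval, and bound the errors and the tails by \eqref{shell}. The last sum over $n$ is then $(\alpha\int_{\mathbb R}g+o(1))\ell^{r-1}/(r-1)!$. Finally,
\[ \Im\int_{\mathbb R}g=\int_0^\infty\frac{1-\cos2\pi x}{2\pi x^2}\,dx=\frac\pi2, \]
and we put $\gamma_0=\Re\int_{\mathbb R}g$. For $h<0$, replace $g$ by $\overline g$.
\end{proof}

If no prime of $\cP$ divides $b$, orthogonality of characters gives
\begin{equation}\label{chars}
\Phi(s;a/b)=\frac1{\varphi(b)}\sum_{\chi\bmod b}\tau(\overline\chi)\chi(a)\prod_{p\in\cP}\Big(1-\frac{\epsilon_p\chi(p)}{p^s}\Big)^{-1}.
\end{equation}
The product has a pole at $0$ of order $k_\chi=\#\{p\in\cP:\chi(p)=\epsilon_p\}$. For real $s$, the even characters contribute $\Re\Phi$ and the odd ones $i\Im\Phi$.

Let $\mathcal H$ be the subgroup of $(\mathbb Z/b\mathbb Z)^\times$ generated by $\cP$. If some character $\psi$ has $k_\psi=r$, summing over the $\chi$ that agree with $\psi$ on $\mathcal H$ gives
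\begin{equation}\label{period}
\alpha\prod_{p\in\cP}\log p=\frac1{\varphi(b)}\sum_{k_\chi=r}\tau(\overline\chi)\chi(a)=\frac1{|\mathcal H|}\sum_{x\in\mathcal H}\psi(x)e(ax/b).
\end{equation}

\subsection{Proof of Theorem~\ref{thm3}}
The implication $(2)\Rightarrow(3)$ is trivial, and the case $r=1$ is settled. We distinguish three cases.

\subsubsection*{No $\epsilon_p$ equals $-1$}
We show that $\Re\alpha=0$ forces $\alpha=0$, so that \eqref{crit} fails. We also show that $\Re\alpha\ne0$ when $b$ is square-free.

For $p\in\cP$, the series $\Phi(s;t_0)-p^{-s}\Phi(s;pt_0)$ involves only $r-1$ primes. Hence $t_0$ and $pt_0$ have the same $\alpha$, and we may assume that no prime of $\cP$ divides $b$. In particular, $b$ is odd.

Now \eqref{period} holds with $\psi$ principal. Suppose that $\Re\alpha=0$, that is,
\[ \sum_{x\in\mathcal H}\big(e(ax/b)+e(-ax/b)\big)=0. \]
By Galois conjugation this holds for every $a$ coprime to $b$. By linear independence of characters, $\tau(\chi)=0$ for every even $\chi$ trivial on $\mathcal H$. For square-free $b$ this is impossible, since the principal character has Gauss sum $\mu(b)$.

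In general, $\tau(\chi)\ne0$ if and only if, for each prime power $q^j\,\|\,b$ with $j\ge2$, the component of $\chi$ modulo $q^j$ is primitive. This means that the component is nontrivial on the subgroup $1+q^{j-1}\mathbb Z$, which has odd order $q$. So $\tau(\chi)\ne0$ implies $\tau(\chi^2)\ne0$. As $\chi^2$ is even, we conclude that $\tau(\chi)=0$ for all $\chi$ trivial on $\mathcal H$. Thus $\alpha=0$. This proves $(3)\Rightarrow(1)$ and the last assertion of the theorem.

\subsubsection*{At least two $\epsilon_p$ equal $-1$}
This case is due to \cite{DM}, and we recall the argument. Take a large prime $b\equiv3\bmod4$ with $(\frac pb)=\epsilon_p$ on $\cP$. Even characters modulo $b$ have odd order, so they satisfy $k_\chi\le r-2$. Hence $\Re\alpha=\Re\beta=0$. By \eqref{period} and the linear independence over $\mathbb Q$ of the primitive $b$th roots of unity, $\alpha\ne0$. So \eqref{crit} holds at every reduced fraction $a/b$.

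\subsubsection*{Exactly one $\epsilon_p$ equals $-1$}
We construct a modulus $b$ from Lemma~\ref{index}. Condition \eqref{prog} holds if $u\not\equiv0,1$ modulo each odd prime dividing $v$, and either $K=2$ and $u\equiv3,7\bmod16$, or $K=4$ and $u\equiv5\bmod16$.

For $p\ge5$, the classes other than $0,1$ include both residues and non-residues. By quadratic reciprocity, we may therefore prescribe $(\frac pq)$ freely for the primes $p\ge5$ in $\cP$. For $K=2$ we may also prescribe $(\frac2q)$, while $(\frac2q)=-1$ for $K=4$. We take $u\equiv2\bmod3$, which gives $(\frac3q)=1$ for $K=2$ and $(\frac3q)=-1$ for $K=4$.

Let $p_1$ be the prime with $\epsilon_{p_1}=-1$.
\begin{itemize}
\item If $p_1\ne3$, let $b=q_1$ be a large prime from Lemma~\ref{index} with $K=2$ and $(\frac p{q_1})=\epsilon_p$ on $\cP$.
\item If $p_1=3$, take a large prime $q_1$ from Lemma~\ref{index} with $K=2$ and $(\frac p{q_1})=-1$ on $\cP\setminus\{3\}$. Then take a prime $q_2$ from the lemma with $K=4$, with $(\frac p{q_2})=-1$ on $\cP$, and with $q_2\not\equiv1$ modulo every odd prime factor of $q_1-1$. Let $b=q_1q_2$.
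\end{itemize}
In both cases, $\psi=(\frac\cdot b)$ is odd and primitive, and $k_\psi=r$.

Only characters with $k_\chi\ge r-1$ affect $\alpha$ and $\beta$. We claim that they are real. The odd-order part of such a $\chi$ is trivial on $r-1$ elements of $\cP$. So are its components modulo the prime factors of $b$, because they have coprime orders. By Lemma~\ref{index} these components are trivial, and $\chi$ has $2$-power order. If $\chi$ were not real, then $b=q_1q_2$ and its component modulo $q_2$ would have order $4$. We would then have $\chi(p)=\pm i$ on $\cP$, and $k_\chi=0$. This proves the claim.

Among the real characters, only $\psi$ has $k_\chi=r$; for $b=q_1q_2$ this is seen from the values at $2$ and $3$. The even real characters have conductor dividing $b/q_1$, so their Gauss sums have modulus at most $\sqrt{b/q_1}$. Therefore \eqref{chars} gives
\[ \alpha=\frac{i\psi(a)\sqrt b}{\varphi(b)\prod_{p\in\cP}\log p},\qquad\Re\beta\ll_{\cP}\frac{\sqrt{b/q_1}}{\varphi(b)}. \]
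Once $q_1$ is large, \eqref{crit} holds at every reduced fraction $a/b$.

In each of the last two cases $b$ can be taken arbitrarily large, so the fractions obtained are dense in $[0,1]$. This proves $(1)\Rightarrow(2)$ and completes the proof. \qed

\end{document}
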